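# Prescribing the ultrafilter number at every singular cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\le m\le n<\omega$ with $n\ge2$. We construct a model in which every singular cardinal $\lambda$ is a strong limit, $\mathfrak u_\lambda=\lambda^{+m}$ and $2^\lambda=\lambda^{+n}$. For $n=2$, GCH holds at all regular cardinals. The case $(m,n)=(1,2)$ is the main theorem of Benhamou and Jirattikansakul. We obtain it from a single $(\kappa+3)$-strong cardinal.

## 1. Introduction

A *base* for an ultrafilter $U$ is a family $\mathcal A\subseteq U$ such that every member of $U$ contains a member of $\mathcal A$. The ultrafilter number $\mathfrak u_\lambda$ is the least size of a base for a uniform ultrafilter on $\lambda$. For singular $\lambda$, inclusion modulo bounded sets gives the same number. Always $\lambda^+\le\mathfrak u_\lambda\le2^\lambda$.

For strong limit singular cardinals, the best previous results are the following.

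* Garti and Shelah [GS] obtained $\mathfrak u_\lambda=\lambda^+<2^\lambda$ at one cardinal. Garti, Gitik and Shelah [GGS] did so at $\aleph_\omega$, from the optimal hypothesis.
* Benhamou and Jirattikansakul [BJ] obtained $\mathfrak u_\lambda=\lambda^+<2^\lambda=\lambda^{++}$ at every singular cardinal below the least inaccessible, with GCH at the regular cardinals below it. They use an inaccessible $\kappa$ that is a limit of $\kappa^{++}$-strong cardinals. They ask whether an extender-based Radin construction could do the same, with the aim of lowering this hypothesis.
* Wu [W] showed that $\mathfrak u_{\aleph_\omega}=2^{\aleph_\omega}=\aleph_{\omega+2}$ in a model of Gitik where $\aleph_\omega$ is a strong limit.

Call $\kappa$ *$\gamma$-strong* if it is the critical point of some $j:V\to M$ with $V_\gamma\subseteq M$.

**Main Theorem.** *Let $1\le m\le n<\omega$ with $n\ge2$. Assume GCH and one of the following:*

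1. *$m=1$ and $\kappa$ is $(\kappa+n+1)$-strong;*
2. *$\kappa$ is $(\sigma+2)$-strong, where $\sigma$ is the least measurable cardinal above $\kappa$.*

*Then some generic extension has an inaccessible cardinal, and every singular $\lambda$ below the least inaccessible is a strong limit with*
$$\mathfrak u_\lambda=\lambda^{+m}\qquad\text{and}\qquad 2^\lambda=\lambda^{+n}.$$
*If $n=2$, then GCH holds at every regular cardinal below the least inaccessible.*

Cutting the universe at the least inaccessible gives the model in the abstract. The theorem goes beyond the earlier results in three ways.

* **All uniform patterns occur.** The result of [BJ] is the case $(1,2)$. The case $(2,2)$ extends Wu's conclusion from $\aleph_\omega$ to all singular cardinals, of all cofinalities.
* **Intermediate values occur.** For $1<m<n$ we get $\lambda^+<\mathfrak u_\lambda<2^\lambda$. To my knowledge this is new even for a single strong limit singular cardinal.
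* **The hypothesis is weaker.** If $\kappa$ is the inaccessible used in [BJ], then $V_\kappa$ already has a cardinal as in (2). For their conclusion we need only a $(\kappa+3)$-strong cardinal, the hypothesis Cummings [C1] used for the cardinal arithmetic alone.

I do not determine the exact consistency strength. Any failure of SCH requires the strength of $o(\kappa)=\kappa^{++}$ [G1].

The lower bound on $\mathfrak u_\lambda$ comes from a new ZFC theorem (§2). The model is obtained by a preparation (§3) followed by Radin forcing with collapses (§4). This outline, including Woodin's method of altering a Cohen generic, follows [C1]; see also [C2, G2]. The idea of breaking the collapses at a measurable cardinal comes from [GGS].

We write $q\le p$ when $q$ is stronger. A poset is *$\delta$-closed* if decreasing sequences of length $<\delta$ have lower bounds. Standard facts on Easton forcing and on lifting embeddings are in [C2].

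## 2. A lower bound in ZFC

For limit ordinals $b,\delta$, let $\mathrm{Sp}(b,\delta)$ say that some $d:b\times\delta\to2$ is nonconstant on every product of two unbounded sets. In that case, for every unbounded $Y\subseteq\delta$, the function $d(\xi,\cdot)$ is nonconstant on $Y$ for all large $\xi<b$.

For regular $\delta$, the order relation witnesses $\mathrm{Sp}(\delta,\delta)$. If moreover $2^\delta=\delta^+$, then $\mathrm{Sp}(\delta^+,\delta)$ holds: enumerate the unbounded subsets of $\delta$, and let $d(\xi,\cdot)$ split the first $\xi$ of them.

**Theorem 2.1.** *Let $\lambda$ be a singular strong limit, $\theta>\lambda$ a cardinal, and $B$ an unbounded set of regular cardinals below $\lambda$. Suppose that:*

1. *every family of fewer than $\theta$ members of $\prod B$ is eventually dominated by one member;*
2. *for every large regular $\delta<\lambda$ there is $b\in B$ with $b\ge\delta$ and $\mathrm{Sp}(b,\delta)$;*
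3. *there are arbitrarily large $\gamma<\lambda$ with $\gamma,\gamma^+\in B$ and $2^\gamma=\gamma^+$.*

*Then $\mathfrak u_\lambda\ge\theta$.*

Step 1 below is a version, for all cofinalities, of Wu's bound for regular ultrafilters on $\aleph_\omega$ [W]. Step 3 is Silver's finest partition argument [S].

*Proof.* Suppose a uniform ultrafilter $U$ on $\lambda$ has a base $\mathcal A$ of size $<\theta$. Put $c=\operatorname{cf}\lambda$. We may assume $\min B>c^+$. "Almost all" refers to $U$. We use the following observation twice.

$(*)$ Let $S\subseteq B$ be unbounded. For $\zeta<\lambda$ let $p_\zeta\in\prod S$ and $e(\zeta)\subseteq S$, and suppose each $b\in S$ lies in $e(\zeta)$ for almost all $\zeta$. Then there is $f'\in\prod S$ such that for almost all $\zeta$, some $b\in e(\zeta)$ has $p_\zeta(b)\le f'(b)$.

To see this, pick $\zeta_{A,b}\in A$ with $b\in e(\zeta_{A,b})$, for $A\in\mathcal A$ and $b\in S$. Let $f'$ eventually dominate all the functions $b\mapsto p_{\zeta_{A,b}}(b)$. The required set of $\zeta$ meets every $A\in\mathcal A$, so it belongs to $U$.

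**Step 1.** *There is a regular $\gamma_0\in(c,\lambda)$ such that in every $\gamma_0$-sequence of members of $U$, some $c^+$ terms have a common point.*

Suppose not. Fix a cofinal $S\subseteq B$ of order type $c$. For $b_0\in S$, the set $\prod(S\cap b_0)$ has size $<\lambda$. So there are sets $X_f\in U$, for $f\in\prod(S\cap b_0)$, with each $\zeta$ in at most $c$ of them. Define $p_\zeta\in\prod S$ by
$$p_\zeta(b)=\sup\{f(b)+1: b<b_0\in S,\ f\in\textstyle\prod(S\cap b_0),\ \zeta\in X_f\}.$$
For $f\in\prod S$, let $l_f(\zeta)$ be the least $b$ with $p_\zeta(b)\le f(b)$, or $\lambda$ if there is none. For every $b_0\in S$ we have $l_f(\zeta)\ge b_0$ for almost all $\zeta$.

Apply $(*)$ with $e(\zeta)=S\cap l_f(\zeta)$. We get $f'\ge f$ and $A_f\in\mathcal A$ with $l_{f'}<l_f$ on $A_f$. By (1), there is $A$ such that $\{f:A_f=A\}$ is cofinal under eventual domination.

Choose $f_\xi$ in this set, for $\xi<c^+$, so that $f_\xi$ eventually dominates $\sup_{\xi'<\xi}f'_{\xi'}$. After thinning, the domination always holds from the same $b_0$ on. Let $f^*=\sup_\xi f'_\xi$ and pick $\zeta\in A$ with $l_{f^*}(\zeta)\ge b_0$. Then $b_\xi=l_{f'_\xi}(\zeta)$ lies in $S\setminus b_0$, and
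$$f_\xi(b_\xi)<p_\zeta(b_\xi)\le f'_\xi(b_\xi).$$
There are $\xi'<\xi$ with $b_{\xi'}=b_\xi$. This contradicts $f'_{\xi'}(b_\xi)\le f_\xi(b_\xi)$.

**Step 2.** *For all large $b\in B$, every function $\lambda\to b$ is bounded on a set in $U$.*

Otherwise there is a cofinal $S\subseteq B$ of order type $c$, above $\gamma_0$, with counterexamples $\zeta\mapsto p_\zeta(b)$ for $b\in S$. Put $e_f(\zeta)=\{b\in S:p_\zeta(b)>f(b)\}$. By $(*)$, for each $f$ there is $f'\ge f$ with $e_{f'}(\zeta)\subsetneq e_f(\zeta)$ for almost all $\zeta$.

Iterate this for $\gamma_0$ steps, taking pointwise suprema at limits. By Step 1, some $\zeta$ yields a strictly decreasing $c^+$-sequence of subsets of $S$. This is impossible.

**Step 3.** *There is a partition $\pi$ of $\lambda$ into fewer than $\lambda$ pieces such that for every $g:\lambda\to{}^c2$ there is $A\in U$ with $g$ constant on $A\cap z$ for each $z\in\pi$.*

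By (3) and Step 2, fix a regular $\gamma\in(\gamma_0,\lambda)$ such that every function on $\lambda$ with at most $2^\gamma$ values takes fewer than $\gamma$ values on a set in $U$.

If the claim fails, choose $g_\xi$, for $\xi<\gamma$, to be a counterexample for the partition induced by $\langle g_{\xi'}:\xi'<\xi\rangle$. On some $A\in U$, the map $\zeta\mapsto\langle g_\xi(\zeta):\xi<\gamma\rangle$ has fewer than $\gamma$ values. These values have distinct restrictions to some $\xi<\gamma$. Then on $A$ the function $g_\xi$ is determined by its predecessors, a contradiction.

**Step 4.** *Let $c\le\mu<\lambda$. There is a refinement $\pi'$ of $\pi$, some of whose pieces $z$ carry a regular $\delta_z\in(\mu,\lambda)$ and a map $h_z:z\to\delta_z$, such that for every $A\in U$ some $h_z[A\cap z]$ is unbounded in $\delta_z$.*

Let $\chi=2^{\mu+\gamma_0+|\pi|}<\lambda$, and consider only refinements of $\pi$ with at most $\chi$ pieces. Say that a refinement *improves* a partition if it strictly lowers the cardinality of the piece containing $\zeta$, for almost all $\zeta$.

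Some $\pi'$ cannot be improved. Otherwise we could improve $\gamma_0$ times, taking common refinements at limits, since $\chi^{\gamma_0}=\chi$. Step 1 would then give an infinite descending sequence of cardinals.

The union of the finite pieces of $\pi'$ has size at most $\chi$. An infinite piece $z$ with $\operatorname{cf}|z|\le\mu$ can be cut into at most $\mu$ smaller sets. Hence almost all $\zeta$ lie in pieces $z$ with $\delta_z:=\operatorname{cf}|z|>\mu$.

For these pieces choose $h_z:z\to\delta_z$ so that preimages of bounded sets have size $<|z|$. If $A\in U$ and all $h_z[A\cap z]$ were bounded, cutting by $A$ would improve $\pi'$.

**Step 5.** Take large cardinals $\mu_i$, $i<c$, increasing and cofinal in $\lambda$. Apply Step 4 to each, obtaining $\pi_i$, $\delta_{i,z}$ and $h_{i,z}$. By (2), choose $b_{i,z}\ge\delta_{i,z}$ in $B$ and $d_{i,z}$ witnessing $\mathrm{Sp}(b_{i,z},\delta_{i,z})$.

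For $A\in\mathcal A$ and $i<c$, choose $z=z(A,i)\in\pi_i$ with $h_{i,z}[A\cap z]$ unbounded. Choose $\xi(A,i)<b_{i,z}$ such that $d_{i,z}(\xi,\cdot)$ is nonconstant on this set for all $\xi\ge\xi(A,i)$. Define $f_A\in\prod B$ by
$$f_A(b)=\sup\{\xi(A,i):b_{i,z(A,i)}=b\}.$$
Let $f$ eventually dominate every $f_A$. For $\zeta\in z\in\pi_i$ put
$$g(\zeta)(i)=d_{i,z}\bigl(f(b_{i,z}),h_{i,z}(\zeta)\bigr),$$
or $0$ if this is undefined.

Let $A\in\mathcal A$. For all large $i$, the function $g(\cdot)(i)$ is nonconstant on $A\cap z(A,i)$. But $z(A,i)$ lies inside one piece of $\pi$. This contradicts Step 3. ∎

## 3. The preparation

Let $V_0$ satisfy the hypothesis of the Main Theorem. Put $\Lambda=\kappa^{+n}$ and $\theta=\kappa^{+m}$. Let $Z$ be the set of inaccessible limits of measurables that are $\le\kappa$; then $\kappa\in Z$. For $\beta\in(Z\cap\kappa)\cup\{\omega\}$ put
$$\nu(\beta)=\beta^{+(n+2)},\qquad \sigma(\beta)=\text{the least measurable above }\beta,\qquad \eta(\beta)=\sigma(\beta)^{+3}.$$
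These are computed in $V_0$, once and for all. Note that $\eta(\beta)$ lies below the next member of $Z$. In Lemma 3.1 and Proposition 3.3, the letters $\nu,\sigma,\eta$ alone denote $j(\nu)(\kappa)$, $j(\sigma)(\kappa)$, $j(\eta)(\kappa)$.

**Lemma 3.1.** *There is $j:V_0\to M_0$ with critical point $\kappa$ such that, for $\mathcal H=(H_{\sigma^{++}})^{M_0}$:*

* *(a) $M_0$ is closed under $\kappa$-sequences and contains $\mathcal P(\Lambda)$;*
* *(b) every element of $M_0$ is $j(f)(a)$ with $\operatorname{dom}f=V_\kappa$ and $a\in\mathcal H$;*
* *(c) $\mathcal H$ is the union of an increasing sequence $\langle A_\xi:\xi<\theta\rangle$ whose proper initial segments lie in $M_0$, with $|A_\xi|^{M_0}<\nu$.*

*Proof.* Under hypothesis (1), take the ultrapower by the derived extender with seeds in $H_{\Lambda^+}$. It satisfies (a) and (b). Enumerate the functions $V_\kappa\to V_\kappa$ as $\langle f_\zeta:\zeta<\kappa^+\rangle$, and put
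$$A_\xi=\mathcal H\cap\{j(f_\zeta)(a):\zeta<\xi,\ a\in H_{\Lambda^+}\}.$$
This gives (c).

Under hypothesis (2), let $j^*:V_0\to M^*$ be a witness. Let $\mathcal H^*=H_{\chi^{++}}$, where $\chi$ is the least measurable above $\kappa$. Both $\chi$ and $\mathcal H^*$ are computed correctly in $M^*$. For $A\subseteq\mathcal H^*$ put
$$\mathrm{Hull}(A)=\{j^*(f)(a):\operatorname{dom}f=V_\kappa,\ a\in A\}.$$
Then $|\mathrm{Hull}(A)\cap\mathcal H^*|\le\kappa^+\cdot|A|$.

Choose increasing sets $A^*_\xi\subseteq\mathcal H^*$ of size $\Lambda^+$, for $\xi<\theta$, starting with $H_{\Lambda^+}$. Require that $A^*_{\xi+1}$ include $\mathrm{Hull}(A^*_\xi)\cap\mathcal H^*$ and ${}^{\le\kappa}A^*_\xi$, and have $\langle A^*_\zeta:\zeta\le\xi\rangle$ as an element.

The hull of $\bigcup_\xi A^*_\xi$ is elementary in $M^*$, is closed under $\kappa$-sequences, and meets $\mathcal H^*$ in exactly $\bigcup_\xi A^*_\xi$. Its transitive collapse is the required $M_0$. ∎

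### Good pairs

We will pass to a cardinal-preserving extension with the following property.

**(P)** Each $\alpha\in Z$ is inaccessible, and $2^\alpha=2^{\alpha^{+(n-1)}}=\alpha^{+n}$. Each $\sigma(\beta)$ is measurable. GCH holds on $[\omega,\eta(\omega)]$, and on $[\beta^{+n},\eta(\beta)]$ for $\beta\in Z\cap\kappa$.

In such a model, for $\beta<\gamma$ in $Z\cup\{\omega\}$, put
$$P(\beta)=\mathrm{Col}(\nu(\beta),{<}\sigma(\beta)),\qquad E(\beta,\gamma)=P(\beta)\times\mathrm{Col}(\eta(\beta),\gamma^+).$$
The poset $E(\beta,\gamma)$ is $\nu(\beta)$-closed and has size $\gamma^+$.

Fix a normal measure on each $\sigma(\beta)$. Let $F(\beta)$ consist of the functions $f$ from a measure one subset of $\sigma(\beta)$ into $P(\beta)$. Order it by shrinking the domain and strengthening the values. It is $\nu(\beta)$-closed and has size $\sigma(\beta)^+$.

By normality, the part of $f(\zeta)$ on coordinates below $\zeta$ is constant on a measure one set. Call this constant $\pi(f)$. If $p\le\pi(f)$, then $p\cup f(\zeta)$ is a condition for almost all $\zeta$. Two facts follow. First, $\pi:F(\beta)\to P(\beta)$ is a projection. Second, if $L\subseteq P(\beta)$ is generic and $\pi(f)\in L$, then
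$$\{\zeta\in\operatorname{dom}f:f(\zeta)\in L\}\ \text{ is unbounded in }\sigma(\beta).\tag{3.1}$$

**Definition 3.2.** A pair $(U,\mathcal G)$ is *good at* $\alpha\in Z$ if $U$ is a normal measure on $\alpha$ and the following hold, with $N=\mathrm{Ult}(V,U)$.

* **(G1)** $\mathcal G$ is an $N$-generic filter on $[\beta\mapsto E(\beta,\alpha)]_U$.
* **(G2)** There is a decreasing sequence $\langle[f_\xi]_U:\xi<\alpha^{+m}\rangle$ in $[F]_U$ that meets every dense open set in $N$, with $(\pi([f_\xi]_U),\emptyset)\in\mathcal G$ for all $\xi$.
* **(G3)** The ordinals $[\nu]_U$, $[\sigma]_U$, $[\sigma^+]_U$, $[\sigma^{++}]_U$ have cofinality $\alpha^{+m}$.
* **(G4)** $\mathrm{Sp}(\alpha^{+n},\alpha^{+k})$ holds for $1\le k<n$.

We identify $\mathcal G$ with the set of functions in $\prod_\beta E(\beta,\alpha)$ that represent its members. Goodness then depends only on $H_{\alpha^{+(n+1)}}$.

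**Proposition 3.3.** *There is a cardinal-preserving generic extension $V$ of $V_0$ satisfying (P), with an embedding $j:V\to M$ of critical point $\kappa$, such that $H_{\Lambda^+}\subseteq M$ and the normal measure derived from $j$ belongs to a good pair.*

*Proof.* We use term forcing. The poset $\mathrm{Term}(\mathbb S,\dot{\mathbb R})$ consists of the names for members of $\dot{\mathbb R}$, modulo forced equality, ordered by forced extension. It is $\delta$-closed if $\dot{\mathbb R}$ is forced to be.

Suppose $G$ is $\mathbb S$-generic and $J$ is term-generic over the same model. Then the interpretations of the members of $J$ generate a generic for $\dot{\mathbb R}^G$ over the extension by $G$. Mutual genericity of $G$ and $J$ is not needed. This is Laver's lemma [C2]; it holds because the terms forced into a given dense set are dense.

**The forcing.** For $\alpha\in Z\cap\kappa$, let $\mathbb L_\alpha$ be the lottery sum of all $\alpha^+$-closed, $\alpha^{++}$-c.c. posets on subsets of $\alpha^{+n}$. Let $\mathbb L$ be their Easton product.

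After $\mathbb L$, let $\mathbb P$ be the Easton iteration of $\mathrm{Add}(\alpha,\alpha^{+n})$ for $\alpha\in Z\cap\kappa$. Here a Cohen condition is a partial function $\alpha^{+n}\times\alpha\to\alpha$ of size $<\alpha$. The poset $\mathbb S=\mathbb L*\mathbb P$ is $\kappa$-c.c. and has size $\kappa$.

Let $T$ be the set of $\mathbb S$-names for ordinals below $\kappa$, modulo forced equality; so $|T|=\kappa$. Let $\mathbb C$ consist of the partial functions $\Lambda\times\kappa\to T$ of size $<\kappa$. By the $\kappa$-c.c., $\mathbb C$ is dense in $\mathrm{Term}(\mathbb S,\mathrm{Add}(\kappa,\Lambda))$. For $\alpha\in Z\cap\kappa$ put
$$\mathbb T_\alpha=\mathbb L_{>\alpha}\times\mathrm{Term}(\mathbb L*\mathbb P_{\le\alpha},\mathbb P_{>\alpha})\times\mathbb C\times\mathrm{Term}(\mathbb S,\mathrm{Col}(\eta(\alpha),\kappa^+)).$$
This poset is $\eta(\alpha)$-closed. Its factors other than $\mathbb C$ have size at most $\kappa^+$.

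Let $j$ be as in Lemma 3.1, with derived normal measure $U_0$. Put $\mathbb Q=\prod_\alpha\mathbb T_\alpha/U_0$. It is $\kappa^+$-closed and has size $\Lambda$. It is also $\kappa^{++}$-c.c.: a function $\kappa\to\mathbb C$ uses at most $\kappa$ coordinates and $2^\kappa=\kappa^+$, so the $\Delta$-system lemma applies.

Let $h\times(G*g)$ be generic for $\mathbb Q\times(\mathbb S*\mathrm{Add}(\kappa,\Lambda))$, and put $V=V_0[h][G][g]$. The usual Easton analysis shows that cardinals are preserved and (P) holds. Indeed, once the lottery at $\alpha$ is decided, the stages $\le\alpha$ form an $\alpha^{++}$-c.c. poset of size $\alpha^{+n}$. The later stages add no subsets of $\eta(\alpha)$.

Since $\mathbb Q$ is $\kappa^+$-closed, $j[h]$ generates a generic over $M_0$. So $j$ lifts to $j:V_0[h]\to M_1=M_0[j(h)]$, and (b) remains true. The model $M_1$ has no new $j(\kappa)$-sequences over $M_0$.

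**A generic over $M_1$.** Put $\mathbb T^*=j(\langle\mathbb T_\alpha\rangle)(\kappa)$. Fix surjections $r_\alpha:\sigma(\alpha)^{++}\to H_{\sigma(\alpha)^{++}}$ in $V_0$. For $\xi<\theta$ choose $\gamma_\xi<\sigma^{++}$ with
$$j(r)_\kappa(\gamma_\xi)=\langle A_\zeta:\zeta<\xi\rangle.$$
For $\theta\le\xi<\Lambda$ put $\gamma_\xi=0$. Define $z:j[\Lambda]\times(\kappa+1)\to j(T)$ as follows.

* For $\beta<\kappa$, $z(j(\xi),\beta)$ names the value at $(\xi,\beta)$ of the Cohen generic added at stage $\kappa$.
* $z(j(\xi),\kappa)=\check\gamma_\xi$.

For $t\in\mathbb T^*$, let $t^z$ result from overwriting its $j(\mathbb C)$-part by $z$ on their common domain. By (b), a set of $M_0$-size $<j(\kappa)$ meets $j[\Lambda]$ in at most $\kappa$ points. So $t^z\in M_0$ by (a).

*Claim. The conditions $(j(f)(\kappa))^z$, for $[f]\in h$, generate an $M_1$-generic filter on $\mathbb T^*$.*

They form a directed set. Let $D\in M_1$ be dense open, say $D=j(d)(a)$ with $a\in\mathcal H$. Let $D_\alpha$ be the intersection of those $d(x)$, for $x\in H_{\sigma(\alpha)^{++}}$, that are dense open in $\mathbb T_\alpha$. Each $D_\alpha$ is dense open, and $j(\langle D_\alpha\rangle)(\kappa)\subseteq D$.

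Let $T_\alpha\subseteq T$ consist of the names for ordinals below $\sigma(\alpha)^{++}$ that depend only on the stages $\le\alpha$. Then $|T_\alpha|^{\alpha}<\eta(\alpha)$. We show that there are $[f]\in h$ and a bijection $e:\kappa\to I\subseteq\Lambda$ in $V_0$ such that, for $U_0$-almost all $\alpha$:

* (i) the domain of the $\mathbb C$-part of $f(\alpha)$ is contained in $I\times\kappa$;
* (ii) this domain includes $e[\alpha]\times(\alpha+1)$, and every way of overwriting $f(\alpha)$ on that set with values in $T_\alpha$ gives a member of $D_\alpha$.

This suffices. The part of $z$ used to overwrite $j(f)(\kappa)$ has domain $j[I]\times(\kappa+1)=j(e)[\kappa]\times(\kappa+1)$. It belongs to $M_0$ and takes values in $j(\langle T_\alpha\rangle)(\kappa)$. Hence $(j(f)(\kappa))^z\in D$.

We argue by density in $V_0$. Let $q\in\mathbb Q$ force that all $\dot D_\alpha$ are dense open. Take an elementary submodel $X$ of a large $H_\chi$ that contains the relevant objects, has size $\kappa$, and is closed under ${<}\kappa$-sequences. Put $I=X\cap\Lambda$ and fix a bijection $e:\kappa\to I$.

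Let $\dot D'_\alpha$ name the set of conditions with property (ii). Since $e[\alpha]\in X$, we may take $\dot D'_\alpha\in X$. This set is forced to be dense: there are fewer than $\eta(\alpha)$ overwritings, and we can treat them one after another.

Choose a decreasing sequence $\langle[f_\xi]:\xi<\kappa\rangle$ below $q$, with $f_\xi\in X$, that meets every dense subset of $\mathbb Q$ in $X$. By normality, $\langle f_\xi(\alpha):\xi<\alpha\rangle$ is decreasing for almost all $\alpha$. For such $\alpha$ it has a lower bound $t_\alpha\in X$.

The conditions of $\mathbb Q$ that force a specific extension of $t_\alpha$ into $\dot D'_\alpha$ form a dense set in $X$. So there is $f(\alpha)\le t_\alpha$ in $X$ that some $[f_\xi]$ forces into $\dot D'_\alpha$. Now $[f]\le[f_\xi]$ for every $\xi$. Thus $[f]\le q$ forces (i) and (ii), and the claim follows.

**Lifting $j$.** By (a), a copy of $\mathbb Q$ occurs in the lottery of $M_0$ at $\kappa$. So $h\times(G*g)$ provides a generic for the stages $\le\kappa$ of $j(\mathbb S)$.

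The first coordinate of the filter in the claim is generic for $j(\mathbb L)_{>\kappa}$. By closure, it is mutually generic with those stages. The second coordinate and Laver's lemma complete these to an $M_1$-generic $G^*\subseteq j(\mathbb S)$ extending $G$. The last two coordinates give an $M_1[G^*]$-generic
$$g^*\times J\subseteq j(\mathrm{Add}(\kappa,\Lambda))\times\mathrm{Col}(\eta,j(\kappa)^+).$$
The choice of $z$ ensures $j[g]\subseteq g^*$. Hence $j$ lifts, within $V$, to $j:V\to M=M_1[G^*][g^*]$, and $J$ is $M$-generic.

Every subset of $\Lambda$ in $V$ has a name coded by a subset of $\Lambda$ in $V_0$. Also $h,G,g\in M$. Therefore $H_{\Lambda^+}\subseteq M$.

**Goodness.** Let $U$ be the derived normal measure, $N$ its ultrapower, and $k:N\to M$ the factor map. The filter $J$ is generated by members of $\operatorname{ran}k$, so $k^{-1}[J]$ is $N$-generic.

The range of $k$ contains $\gamma_\xi=j(g)(j(\xi),\kappa)$, and hence $\langle A_\zeta:\zeta<\xi\rangle$, for each $\xi<\theta$. It also contains the generic for the stages $\le\kappa$. Every member of $(H_{\sigma^{++}})^M$ has a name in $\mathcal H$ for those stages.

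Interpret the names in each $A_\xi$ and pull back by $k$. This writes the $H_{\sigma^{++}}$ of $N$ as an increasing union $\bigcup_{\xi<\theta}A'_\xi$. Each $A'_\xi$ has $N$-size $<[\nu]_U$, and all proper initial segments of the sequence lie in $N$.

If $\delta$ is one of the four ordinals in (G3), the ordinals $\sup(A'_\xi\cap\delta)<\delta$ are nondecreasing and cofinal in $\delta$. This gives (G3).

Fix a well-order of $[F]_U$ in $N$. Let $[f_\xi]$ be the first condition that is below its predecessors and lies in all dense open sets belonging to $A'_\xi$. Proper initial segments of this recursion lie in $N$, so it continues for $\theta$ steps. The sequence meets every dense open set in $N$.

Its projection generates an $N$-generic filter on $[P]_U$. Let $\mathcal G$ be the product of that filter with $k^{-1}[J]$. The second factor adds no subsets of $[P]_U$, so $\mathcal G$ is generic. This gives (G1) and (G2).

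For (G4), view $g$ as a function on $\Lambda\times\kappa^{+k}$ and colour a pair by whether its value is $0$. Over $V_0[h][G]$, an unbounded subset of $\kappa^{+k}$ depends on at most $\kappa^{+k}<\Lambda$ rows of $g$. By genericity, every other row splits it. ∎

## 4. Radin forcing with collapses

Work in $V$, with $j:V\to M$ and the good pair from Proposition 3.3.

### Points and conditions

By recursion on $\kappa_v\in Z$, a *point* is a tuple
$$v=(\kappa_v,U_v,\mathcal G_v,\langle v(\tau):\tau<\operatorname{lh}v\rangle)$$
such that $(U_v,\mathcal G_v)$ is good at $\kappa_v$, $\operatorname{lh}v\le\kappa_v^+$, and for every $\tau<\operatorname{lh}v$:

* $v(\tau)$ is a $\kappa_v$-complete ultrafilter on $V_{\kappa_v}$ concentrating on points;
* the map $w\mapsto\kappa_w$ projects $v(\tau)$ to $U_v$;
* $[\mathrm{id}]_{v(\tau)}=v{\restriction}\tau$, the tuple with its last entry cut at $\tau$.

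For $\operatorname{lh}v>0$ put $\mathrm{Fil}(v)=\bigcap_\tau v(\tau)$. By the last clause, this filter is closed under diagonal intersections $\{w:\forall x\in V_{\kappa_w}\ (w\in A_x)\}$. Also, $v(0)$ concentrates on points of length $0$.

Starting with our good pair at $\kappa$, define
$$u^*(\tau)=\{X\subseteq V_\kappa:u^*{\restriction}\tau\in j(X)\}\qquad(\tau<\kappa^+).$$
Then $u^*$ is a point. Indeed, if $u^*{\restriction}\tau$ is a point, it is one in $M$, because $H_{\Lambda^+}\subseteq M$. The range of the factor map $\mathrm{Ult}(V,u^*(\tau))\to M$ includes $\mathcal P(\kappa)$, hence $\Lambda$, hence the transitive closure of $u^*{\restriction}\tau$. So $[\mathrm{id}]=u^*{\restriction}\tau$.

For a set $A$ of points write $\bar A=\{\kappa_w:w\in A\}$. Let $v$ be a point and $\alpha<\kappa_v$ be in $Z\cup\{\omega\}$. An *$(\alpha,v)$-block* is a pair $(A,K)$, where $K$ is a function with $K(\beta,\gamma)\in E(\beta,\gamma)$, of the following form.

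* If $\operatorname{lh}v=0$, then $A=\emptyset$ and $\operatorname{dom}K=\{(\alpha,\kappa_v)\}$.
* If $\operatorname{lh}v>0$, then $A\in\mathrm{Fil}(v)$ is a set of points above $\alpha$. The domain of $K$ consists of the pairs $(\beta,\kappa_w)$ with $w\in A$ of length $0$, $\beta\in\{\alpha\}\cup\bar A$ and $\beta<\kappa_w$. Put
$$K^\beta=[\gamma\mapsto K(\beta,\gamma)]_{U_v}\in E(\beta,\kappa_v).$$
We require $[\beta\mapsto K^\beta]_{U_v}\in\mathcal G_v$.

A condition $p\in\mathbb R_u$ consists of points $v_1,\dots,v_r=u$ with increasing $\kappa_{v_i}$, and a $(\kappa_{v_{i-1}},v_i)$-block for each $i$, where $\kappa_{v_0}=\omega$. Let $d^p=\{v_1,\dots,v_r\}$. Let $A^p$ and $K^p$ be the unions of the components of the blocks. Put $q\le p$ if
$$d^p\subseteq d^q\subseteq d^p\cup A^p,\qquad A^q\subseteq A^p,\qquad K^q\le K^p\text{ pointwise on }\operatorname{dom}K^q.$$
The first two clauses imply $\operatorname{dom}K^q\subseteq\operatorname{dom}K^p$. Blocks with the same endpoints are ordered in the same way. Below a condition containing $v$, the forcing is the product of a cone in $\mathbb R_v$ and the part above $v$.

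Let $b=(A,K)$ be an $(\alpha,v)$-block with $\operatorname{lh}v>0$. For $\beta\in\{\alpha\}\cup\bar A$, let $b\setminus\beta$ be the $(\beta,v)$-block obtained by keeping the points above $\beta$.

Almost every $w\in A$ can be *added* to $b$. This replaces $b$ by an $(\alpha,w)$-block followed by $b\setminus\kappa_w$. The first block is given by $K(\alpha,\kappa_w)$ if $\operatorname{lh}w=0$, and is the restriction of $b$ below $\kappa_w$ otherwise. For $\tau>0$ these restrictions represent $b$ modulo $v(\tau)$, and $b$ is an $(\alpha,v{\restriction}\tau)$-block. So almost all of them are blocks.

For the next five lemmas fix $u$ of positive length, and put $\lambda=\kappa_u$, $U=U_u$ and $\mathcal G=\mathcal G_u$. A *stem* is the empty sequence or a member $s$ of some $\mathbb R_w$ with $\kappa_w<\lambda$. Put $\alpha(s)=\kappa_w$ and $\alpha(\emptyset)=\omega$. The notation $s'\le s$ refers to the order of $\mathbb R_w$.

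An *$\alpha$-block* is an $(\alpha,u)$-block $b=(A^b,K^b)$. Its *row* is $e(b)=(K^b)^\alpha\in E(\alpha,\lambda)$. Every condition of $\mathbb R_u$ has the form $s^\frown b$, where $b$ is an $\alpha(s)$-block.

By (P), there are at most $\beta^{+(n+1)}$ points $w$ with $\kappa_w=\beta$, and $|\mathbb R_w|\le\beta^{+n}$ for each. So there are fewer than $\nu(\beta)$ stems with $\alpha(s)=\beta$, and $\lambda$ stems in all.

### The Prikry lemmas

**Lemma 4.1 (Fusion).** *Let $b$ be an $\alpha$-block, $e\le e(b)$ and $H\in\mathcal G$. For each $\beta<\lambda$, let $\mathcal B_\beta$ be a set of fewer than $\lambda$ many $\beta$-blocks. There is $b'\le b$ with row $e$ such that:*

1. *$e(b'\setminus\beta)\le H(\beta)$ for $\beta\in\bar A^{b'}$;*
2. *$b'\setminus\beta\le c$ whenever $\beta\in\{\alpha\}\cup\bar A^{b'}$, $c\in\mathcal B_\beta$ and $e(b'\setminus\beta)\le e(c)$.*

*Proof.* Put $b$ into $\mathcal B_\alpha$. The coordinatewise union of $\lambda$ members of $\mathcal G$ is a condition in the ultrapower, and it belongs to $\mathcal G$ by genericity. So choose $H'\in\mathcal G$ that is, modulo $U$, below $H$ and below $\gamma\mapsto(K^c)^\gamma$ for all the given blocks $c$. Choose $K$ with $K^\alpha=e$ and $K^\beta=H'(\beta)$ for $\beta>\alpha$.

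By normality, there is $Y\in U$ such that for $\gamma\in Y$ and $c\in\bigcup_{\beta<\gamma}\mathcal B_\beta$:

* $H'(\gamma)\le H(\gamma)$ and $H'(\gamma)\le(K^c)^\gamma$;
* $K(\beta',\gamma)\le K^c(\beta',\gamma)$ for every $\beta'<\gamma$ with $K^{\beta'}\le(K^c)^{\beta'}$.

Let $A^{b'}$ consist of the $w\in A^b$ with $\kappa_w\in Y$ that lie in $A^c$ for all $c\in\bigcup_{\beta<\kappa_w}\mathcal B_\beta$. Restrict $K$ accordingly. ∎

Hence $\alpha$-blocks with compatible rows are compatible, and the $\alpha$-blocks form a $\nu(\alpha)$-closed order. There are only $\lambda^+$ pairs of a stem and a row, so $\mathbb R_u$ is $\lambda^{++}$-c.c. If $\operatorname{lh}w=0$, then $|\mathbb R_w|=\kappa_w^+$. Thus every $\mathbb R_w$ is $\kappa_w^{++}$-c.c.

**Lemma 4.2.** *Let $b$ be an $\alpha$-block. For each $\beta\in Z\cap\lambda$, let $\mathcal D_\beta$ be a family of fewer than $\nu(\beta)$ open subsets of $\mathbb R_u$. There is $b'\le b$ with the following property. If $\beta=\alpha(t)\in\bar A^{b'}$, $D\in\mathcal D_\beta$, and $t^\frown c\in D$ for some $c\le b'\setminus\beta$, then $t^\frown(b'\setminus\beta)\in D$.*

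*Proof.* For each $t$ and $D$, consider the rows $e\in E(\beta,\lambda)$ that satisfy one of two alternatives:

* $e\le e(c)$ for some $c$ with $t^\frown c\in D$;
* no $c$ with $e(c)\le e$ has $t^\frown c\in D$.

These rows form a dense open set. There are fewer than $\nu(\beta)$ pairs $(t,D)$ for each $\beta$. So by (G1) there is $H\in\mathcal G$ with $H(\beta)$ in all these sets.

When $H(\beta)$ satisfies the first alternative, put a witness $c_{t,D}$ into $\mathcal B_\beta$. Apply Lemma 4.1. If $t^\frown c\in D$ with $c\le b'\setminus\beta$, the second alternative fails for $H(\beta)$. Hence $b'\setminus\beta\le c_{t,D}$. ∎

A *fan* below $t^\frown b$ is a family of conditions
$$q_w=t^\frown c_w{}^\frown(b\setminus\kappa_w)\le t^\frown b\qquad(w\in Y),$$
where $Y\in u(\tau)$ for some $\tau$, and each $c_w$ is an $(\alpha(t),w)$-block.

**Lemma 4.3.** *For every such fan there is $c\le b$ such that $\{q_w:w\in Y\}$ is predense below $t^\frown c$. This remains true if the top point $u$ is replaced by any $u{\restriction}\tau'$ with $\tau'>\tau$.*

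*Proof.* Put $\alpha=\alpha(t)$.

If $\tau=0$, the values $c_w\in E(\alpha,\kappa_w)$ represent a row below $e(b)$. The factor map from $\mathrm{Ult}(V,U)$ to $\mathrm{Ult}(V,u(0))$ fixes $E(\alpha,\lambda)$ pointwise. So, after shrinking $Y$, we can strengthen $K^b$ to a function $K$ with $K(\alpha,\kappa_w)=c_w$ for $w\in Y$. Put $A^-=\emptyset$.

If $\tau>0$, the blocks $c_w$ represent an $(\alpha,u{\restriction}\tau)$-block $(A^-,K^-)$, with $A^-\subseteq A^b$ and $K^-\le K^b$. Shrink $Y$ so that each $c_w$ is the restriction of this block below $\kappa_w$. Let $K$ be $K^-$ where that is defined, and $K^b$ elsewhere.

In both cases put
$$A^<=\{w\in A^-:\operatorname{lh}w=0\text{ or }A^-\cap V_{\kappa_w}\in\mathrm{Fil}(w)\},$$
$$A^>=\{w\in A^b:Y\cap V_{\kappa_w}\in w(\xi)\text{ for some }\xi<\operatorname{lh}w\}.$$
The first set belongs to $u(\xi)$ for $\xi<\tau$, and the second for $\xi>\tau$. Let $c$ be the block given by $A^<\cup Y\cup A^>$ and $K$.

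Let $r\le t^\frown c$. After adding a point, we may assume that $d^r$ meets $Y$. Let $w$ be the first member of $d^r$ in $Y\cup A^>$. If $w\notin Y$, add a point of $Y$ to the block ending at $w$, and call that point $w$ instead.

Now $w\in Y$, and all points of $d^r$ between $\alpha$ and $\kappa_w$ lie in $A^<$. So we can shrink the sets of the blocks between $\alpha$ and $\kappa_w$ into $A^-$. The result extends $q_w$. The same argument works with $u{\restriction}\tau'$ on top. ∎

Call a dense open set $D$ *reducible* if, whenever a fan below $t^\frown b$ lies in $D$, there is $c\le b$ with $t^\frown c\in D$.

Suppose $\dot x$ names a member of a ground model set of size $<\lambda$. Then the set of conditions deciding $\dot x$ is reducible: shrink $Y$ so that all $q_w$ give the same value, and apply Lemma 4.3.

**Lemma 4.4.** *Let $s^\frown b\in\mathbb R_u$, and let $\mathcal D$ be a family of fewer than $\nu(\alpha(s))$ reducible sets. There is $b^*\le b$ such that $\{s'\le s:s'^\frown b^*\in D\}$ is dense below $s$ for every $D\in\mathcal D$.*

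*Proof.* By the closure of the blocks and the bound on the number of stems, it suffices to find, for one $D$, some $s'\le s$ and $c\le b$ with $s'^\frown c\in D$.

Take $b'\le b$ from Lemma 4.2, with every $\mathcal D_\beta=\{D\}$. For a stem $t$ with $\alpha(t)\in\{\alpha(s)\}\cup\bar A^{b'}$, let $Y_t$ be the set of $w$ for which some condition
$$t^\frown c_w{}^\frown(b'\setminus\kappa_w)\le t^\frown(b'\setminus\alpha(t))$$
lies in $D$, with $c_w$ an $(\alpha(t),w)$-block. By diagonal intersection, shrink $b'$ to $b''$ so that $A^{b''}$ is disjoint from every $Y_t$ that belongs to no $u(\tau)$.

Take $q\le s^\frown b''$ in $D$ with as few points above $\alpha(s)$ as possible. Suppose it has such a point other than $u$. Let $w$ be the last one, and write $q=t^\frown c_w{}^\frown c$.

By the choice of $b'$, we have $w\in Y_t$. So $Y_t$ belongs to some $u(\tau)$. Reducibility gives $c'\le b'\setminus\alpha(t)$ with $t^\frown c'\in D$. After shrinking its set into $A^{b''}$, this condition extends $s^\frown b''$ and has fewer points than $q$, a contradiction. ∎

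**Lemma 4.5.**

1. *$\mathbb R_u$ preserves $\lambda^+$.*
2. *Let $x$ be a function in the extension with $x(\beta)\in(V_{\eta(\beta)})^V$ for $\beta\in Z\cap\lambda$. There is $T\in V$, with $|T(w)|\le\kappa_w^+$, such that $x(\kappa_w)\in T(w)$ for all sufficiently large points $w\ne u$ occurring in the generic.*

*Proof.* Both parts are density arguments below an arbitrary $s^\frown b$.

(1) Let $\dot f$ name a function $\lambda\to\lambda^+$. Apply Lemma 4.2, with $\mathcal D_\beta$ consisting of the sets of conditions deciding $\dot f(\xi)$, for $\xi<\beta$. Below $s^\frown b'$, every possible value of $\dot f(\xi)$ is then decided by one of the $\lambda$ conditions $t^\frown(b'\setminus\alpha(t))$. So $\dot f$ is bounded.

(2) Apply Lemma 4.2, where the only member of $\mathcal D_\beta$ is the set of conditions deciding $\dot x(\beta)$. Let $T(w)$ be the set of values of $\dot x(\kappa_w)$ decided by conditions $t^\frown(b'\setminus\kappa_w)$ with $t\in\mathbb R_w$. The chain condition of $\mathbb R_w$ gives $|T(w)|\le\kappa_w^+$.

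Suppose $q\le s^\frown b'$ contains a point $w\ne u$ above $\alpha(s)$. Let $t$ be its part in $\mathbb R_w$. By Lemma 4.4 and the choice of $b'$, there is $t'\le t$ such that $t'^\frown(b'\setminus\kappa_w)$ decides $\dot x(\kappa_w)$. Replacing $t$ by $t'$ in $q$ forces $\dot x(\kappa_w)\in T(w)$. ∎

**Lemma 4.6.** *$\mathbb R_{u^*}$ preserves the regularity of $\kappa$.*

*Proof.* For $p=s^\frown b$ and $0<\tau<\kappa^+$, let $p[\tau]\le j(p)$ be obtained by adding $u^*{\restriction}\tau$. It consists of $p$, with its top point changed to $u^*{\restriction}\tau$, followed by $j(b)\setminus\kappa$. The map $p\mapsto p[\tau]$ preserves order.

Let $\dot f$ name a function $\delta\to\kappa$, where $\delta<\kappa$. For $\xi<\delta$ put
$$D_\xi=\{p: p[\tau]\Vdash j(\dot f)(\xi)<\kappa\text{ for all large }\tau<\kappa^+\}.$$
This set is open, and it contains every condition deciding $\dot f(\xi)$.

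It is also reducible. Given a fan in $D_\xi$, take $c$ from Lemma 4.3. For all large $\tau$, all the $\kappa$ many conditions $q_w[\tau]$ force $j(\dot f)(\xi)<\kappa$. By the second sentence of Lemma 4.3, they are predense below $(t^\frown c)[\tau]$.

Given $s^\frown b$ with $\alpha(s)>\delta$, take $b^*$ from Lemma 4.4 for these sets. Choose $\tau$ large enough for all pairs $(s',\xi)$ with $s'\le s$ and $s'^\frown b^*\in D_\xi$. Then $(s^\frown b^*)[\tau]$ forces that $j(\dot f)$ is bounded by $\kappa<j(\kappa)$. By elementarity, $s^\frown b$ does not force $\dot f$ to be cofinal. ∎

## 5. The final model

Let $W$ be a generic extension of $V$ by $\mathbb R_{u^*}$. Let $C$ be the set of $\kappa_v<\kappa$ with $v$ occurring in the generic. For $\rho\in C\cup\{\kappa\}$, let $v_\rho$ be the point at $\rho$, and let $G_\rho$ be the induced $\mathbb R_{v_\rho}$-generic. Let $G_\omega$ be trivial. Expressions such as $\rho^{+k}$ are computed in $V$.

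Adding points and shrinking sets give the following facts by density.

* $C$ is club in $\kappa$, and $\rho$ is a limit point of $C$ exactly when $\operatorname{lh}v_\rho>0$.
* At a limit point $\lambda$, every set in $\mathrm{Fil}(v_\lambda)$ contains $v_\rho$ for all large $\rho\in C\cap\lambda$. In particular, every set in $U_{v_\lambda}$ contains a tail of $C\cap\lambda$.
* If $\rho<\rho'$ are consecutive in $C\cup\{\omega\}$, then $V[G_{\rho'}]$ is an $E(\rho,\rho')$-generic extension of $V[G_\rho]$. Write $L_\rho$ for the resulting $P(\rho)$-generic.

**Lemma 5.1.** *If $\rho\in C$ and $\delta<\nu(\rho)$, then every $X\subseteq\delta$ in $W$ belongs to $V[G_\rho]$.*

*Proof.* Let $\gamma\ge\rho$ be least in $C\cup\{\kappa\}$ with $X\in V[G_\gamma]$, and suppose $\gamma>\rho$.

If $\gamma$ is a limit point, apply Lemma 4.4 to the statements "$\xi\in\dot X$", below conditions with $\alpha(s)\ge\rho$. This puts $X$ in some $V[G_\beta]$ with $\rho\le\beta<\gamma$.

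If $\gamma$ has a predecessor $\beta$, then $X\in V[G_\beta]$ by Easton's lemma, since $E(\beta,\gamma)$ is $\nu(\beta)$-closed and $|\mathbb R_{v_\beta}|\le\beta^{+n}$. Both cases contradict minimality. ∎

We can now read off the cardinals. Let $\rho<\rho'$ be consecutive in $C\cup\{\omega\}$. By the chain condition and Lemma 5.1, the $V$-cardinals in $[\rho^{++},\nu(\rho)]$ are preserved. If $\rho$ is $\omega$ or a limit point, then $\rho$ and $\rho^+$ are preserved too, using Lemma 4.5(1). The cardinals of $W$ following $\nu(\rho)$ are
$$\sigma(\rho)<\sigma(\rho)^+<\sigma(\rho)^{++}<\eta(\rho)<(\rho')^{++}.$$
The ordinal $(\rho')^+$ has cofinality $\eta(\rho)$ in $W$. By Easton's lemma, all bounded subsets of $\eta(\rho)$ lie in $V[G_\rho][L_\rho]$.

Counting nice names in these intermediate models gives the following in $W$.

* At a limit point $\rho$, we have $2^\rho=\rho^{+n}$.
* For $\rho\in C$ and $1\le k<n$, we have $|\mathcal P(\rho^{+k})|=\rho^{+n}$. In particular $2^{\eta(\rho)}=(\rho')^{+n}$, also when $\rho=\omega$.
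* GCH holds below $\eta(\omega)$, and at all cardinals in $[\rho^{+n},\eta(\rho))$ for $\rho\in C$.

Thus the uncountable limit cardinals $\le\kappa$ are exactly the limit points of $C$, and they are strong limits. By Lemma 4.6, $\kappa$ is inaccessible. If $n=2$, then GCH holds at $\omega$ and at every successor cardinal below $\kappa$.

Fix a singular $\lambda$ below the least inaccessible of $W$. It is a limit point of $C$, its first $n$ successors are preserved, and $2^\lambda=\lambda^{+n}$. Put $u=v_\lambda$ and $U=U_u$. The functions to which we apply Lemma 4.5(2) below lie in $V[G_\lambda]$, by Lemma 5.1.

### The upper bound

**Proposition 5.2.** *In $W$, $\mathfrak u_\lambda\le\lambda^{+m}$.*

*Proof.* Take $\langle f_\xi:\xi<\lambda^{+m}\rangle$ from (G2). For $\rho\in C\cap\lambda$ put
$$X_{\xi,\rho}=\{\zeta\in\operatorname{dom}f_\xi(\rho):f_\xi(\rho)(\zeta)\in L_\rho\}.$$
Fix $\xi$. By Lemma 4.1 and a diagonal intersection, every $\alpha$-block has an extension in which the $P(\beta)$-part of $K(\beta,\gamma)$ extends $\pi(f_\xi(\beta))$ whenever $\beta>\alpha$. Hence $\pi(f_\xi(\rho))\in L_\rho$ for all large $\rho$. By (3.1), $|X_{\xi,\rho}|=\sigma(\rho)$ for these $\rho$. Also, if $\xi<\xi'$, then $X_{\xi',\rho}\subseteq X_{\xi,\rho}$ for all large $\rho$.

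Choose a cofinal $S\subseteq C\cap\lambda$ of order type $\operatorname{cf}\lambda$, and a uniform ultrafilter $D$ on $S$. The sets
$$\bigcup_{\rho\in d}X_{\xi,\rho}\qquad(\xi<\lambda^{+m},\ d\in D)$$
have size $\lambda$ and form a filter base. There are at most $\lambda^{+m}$ of them, since $2^{|S|}<\lambda$. We show that they generate an ultrafilter.

Work first in $V$. Let $w$ be a point with $\kappa_w=\beta<\lambda$, and let $\dot Y$ be an $\mathbb R_w\times P(\beta)$-name for a subset of $\sigma(\beta)$. Let $O(w,\dot Y)$ consist of the $f\in F(\beta)$ with the following property: for densely many $r\in\mathbb R_w$, the conditions $(r,f(\zeta))$, for $\zeta\in\operatorname{dom}f$, all decide "$\zeta\in\dot Y$" in the same way.

This set is open. To see that it is dense, use the closure of $P(\beta)$ to strengthen each $f(\zeta)$ so that $(r,f(\zeta))$ decides "$\zeta\in\dot Y$" for densely many $r$. There are fewer than $\sigma(\beta)$ patterns of decisions, so one pattern occurs on a measure one set.

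Now let $X\subseteq\lambda$ be in $W$. For $\rho\in C\cap\lambda$, choose a nice $\mathbb R_{v_\rho}\times P(\rho)$-name $x(\rho)\in V$ for $X\cap\sigma(\rho)$. Take $T$ from Lemma 4.5(2).

For each $\beta$, intersect the sets $O(w,\dot Y)$ over all $w$ with $\kappa_w=\beta$ and all appropriate names $\dot Y\in T(w)$. There are fewer than $\nu(\beta)$ of them, so the intersection is dense open. By (G2) there is $\xi$ such that $f_\xi(\beta)$ lies in it for $U$-almost all $\beta$.

For all large $\rho$, the set $X_{\xi,\rho}$ is therefore contained in $X$ or disjoint from $X$. One of these alternatives holds on a set in $D$. ∎

### The lower bound

**Lemma 5.3.** *For $\rho\in C$ and $1\le k<n$, $\mathrm{Sp}(\rho^{+n},\rho^{+k})$ holds in $W$.*

*Proof.* Let $d\in V$ witness (G4). By Lemma 5.1, it suffices to show that $d$ remains a witness after forcing with $\mathbb R_{v_\rho}$. Suppose $p$ forces that $d$ has constant value $i$ on $\dot I\times\dot Y$, with both sets unbounded. For $\rho^{+n}$ many $\xi$ there is $p_\xi\le p$ forcing $\xi\in\dot I$.

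If $\operatorname{lh}v_\rho=0$, the forcing has size $\rho^+$. So $p_\xi$ is a fixed condition for all $\xi$ in an unbounded set $I'$. Let $Y'$ be the set of $\zeta$ that some extension of this condition forces into $\dot Y$. Then $Y'$ is unbounded and $d$ is constant on $I'\times Y'$ in $V$, a contradiction.

Suppose $\operatorname{lh}v_\rho>0$. There are only $\rho$ stems. So for each $\xi$ there is a stem $t_\xi$ such that unboundedly many $\zeta$ are forced into $\dot Y$ by extensions of $p_\xi$ with stem $t_\xi$. All these extensions lie below
$$r_\xi=t_\xi{}^\frown(b_\xi\setminus\alpha(t_\xi))\le p_\xi,$$
where $b_\xi$ is the top block of $p_\xi$.

Since $\rho^+<\rho^{+n}$, the conditions $r_\xi$ have the same stem $t$ and the same row for all $\xi$ in an unbounded set $I'$. Fix $\xi_0\in I'$. There is an unbounded $Y'$ such that each $\zeta\in Y'$ is forced into $\dot Y$ by some $q_\zeta\le r_{\xi_0}$ with stem $t$.

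By Lemma 4.1, $q_\zeta$ is compatible with $r_\xi$ for every $\xi\in I'$. Again $d$ is constant on $I'\times Y'$ in $V$, a contradiction. ∎

**Proposition 5.4.** *In $W$, $\mathfrak u_\lambda\ge\lambda^{+m}$.*

*Proof.* We check the three hypotheses of Theorem 2.1, with $\theta=\lambda^{+m}$ and
$$B=\{\rho^{+n},\ \nu(\rho),\ \sigma(\rho),\ \sigma(\rho)^+,\ \sigma(\rho)^{++}:\rho\in C\cap\lambda\}.$$

*Hypothesis (3).* Take $\gamma=\sigma(\rho)$.

*Hypothesis (2).* There are no inaccessibles below $\lambda$. So every large regular $\delta<\lambda$ falls under one of the following cases, for some $\rho\in C\cap\lambda$.

* If $\delta\in B$, use $\mathrm{Sp}(\delta,\delta)$.
* If $\delta=\rho^{+k}$ with $1\le k<n$, use Lemma 5.3.
* If $\delta=\rho^{+(n+1)}$, use $2^\delta=\delta^+=\nu(\rho)$.
* If $\delta=\eta(\rho)$, let $\rho'$ be the next point of $C$. Lemma 5.3 gives $\mathrm{Sp}((\rho')^{+n},(\rho')^+)$. Restricting to a cofinal subset of $(\rho')^+$ of order type $\delta$ gives $\mathrm{Sp}((\rho')^{+n},\delta)$.

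*Hypothesis (1).* It suffices to treat separately each of the five functions $\varphi$ used to define $B$.

The ordinal $[\varphi]_U$ has cofinality at least $\lambda^{+m}$, in $V$ and in $W$. For the last four functions this follows from (G3). The first, $\varphi(\beta)=\beta^{+n}$, represents $\lambda^{+n}$, because the ultrapower contains $\mathcal P(\lambda)$ and satisfies $2^\lambda=\lambda^{+n}$. For the same reason, $w\mapsto\kappa_w^{+n}$ represents $\lambda^{+n}$ modulo each $u(\tau)$.

We claim that every $x\in\prod_{\rho\in C\cap\lambda}\varphi(\rho)$ in $W$ is eventually dominated by some $g\in V\cap\prod_\beta\varphi(\beta)$. By Lemma 4.5(2), and since $\varphi(\beta)>\beta^+$ is regular, there is $y\in V$ with $y(w)<\varphi(\kappa_w)$ and $x(\rho)<y(v_\rho)$ for all large $\rho$.

If $\varphi\ge\nu$, put $g(\beta)=\sup\{y(w):\kappa_w=\beta\}$.

If $\varphi(\beta)=\beta^{+n}$, use $\operatorname{lh}u\le\lambda^+<\lambda^{+n}$ to choose $g$ with
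$$\sup_{\tau<\operatorname{lh}u}[y]_{u(\tau)}<[g]_U<\lambda^{+n}.$$
We have $[w\mapsto g(\kappa_w)]_{u(\tau)}\ge[g]_U$ for each $\tau$. So $y(w)<g(\kappa_w)$ on a set in $\mathrm{Fil}(u)$. This proves the claim.

Given fewer than $\lambda^{+m}$ functions $x$, the corresponding ordinals $[g]_U$ are bounded by some $[g^*]_U<[\varphi]_U$. Then $g^*$ eventually dominates every one of the given functions on $C\cap\lambda$. ∎

Propositions 5.2 and 5.4 give $\mathfrak u_\lambda=\lambda^{+m}$. Together with the cardinal arithmetic computed above, this proves the Main Theorem. ∎
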